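\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title[Exact solution of the leaky star]{The equiangular leaky star is exactly solvable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all bound states of the Schr\"odinger operator with an attractive $\delta$ interaction of strength $\alpha$ on the equiangular star with $N\ge3$ edges. They form a trigonometric deformation of the two-dimensional hydrogen spectrum: the negative eigenvalues are $-\frac14\alpha^2\sin^{-2}\frac{(2n-1)\pi}{N}$ with $4n-2<N$, the $n$th has multiplicity $2n-1$, and the eigenfunctions are elementary. We also obtain the reflection and transmission probabilities of the junction in closed form. It follows that for $N\ge7$ the symmetric star is the unique maximizer of the second eigenvalue, and that seven edges are necessary and sufficient for it to have a bound state with a closed nodal line. Consequences for $\delta'$ stars are given.
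\end{abstract}

\maketitle

\section{Introduction}

A leaky graph is a Schr\"odinger operator with an attractive singular interaction supported by a network of curves. Unlike a quantum graph, it leaves no freedom in the choice of vertex conditions, because the behavior of a junction is dictated by its geometry \cite{Ex08}. The basic model of a junction is a star of $N$ halflines \cite{EI01,EN03}. Its discrete spectrum is finite \cite{KP18,PV22}, and its ground state energy is maximal when all the angles are equal. This was proved for $\delta$ interactions in \cite{EL18}, and recently for $\delta'$ interactions by Exner \cite{Ex26}, who ends by asking what can be said beyond the ground state, in particular how many edges are needed for a closed nodal line. The excited states of the optimal star have been studied mainly numerically \cite{EN03}.

We show that for the $\delta$ interaction this star can be solved exactly, whatever the number of edges. Its negative eigenvalues are
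\begin{equation}\label{En}
E_n=-\frac{\alpha^2}{4\sin^2\frac{(2n-1)\pi}{N}},\qquad n=1,\dots,M:=\Big\lfloor\frac{N+1}{4}\Big\rfloor,
\end{equation}
and $E_n$ has multiplicity $2n-1$, so there are exactly $M^2$ bound states. The dihedral symmetry accounts for multiplicities one and two only; the remaining degeneracy is of the same kind as in the hydrogen atom. The scattering of guided waves at the junction is equally explicit, up to one common phase.

Some parts of this picture are classical. On fully symmetric functions the problem reduces to a Robin wedge. There the eigenfunctions are Ursell's edge waves \cite{Ur52}, see also \cite{LL61,Ly21}, and the scattering was solved by Malyuzhinets \cite{Ma58}. The case $N=4$ separates, and $N=6$ is McGuire's three-body problem \cite{McG64}. For any even $N$ the star consists of the mirrors of a reflection group, which places it in the framework of the Bethe ansatz and graded Hecke algebras \cite{Gu82,HO97,KR02}. For odd $N$ that structure is absent. To our knowledge the full spectrum has not been written down for general $N$ of either parity.

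Our method does not distinguish the parities. In each angular momentum channel, Green's formula turns the eigenvalue problem into a difference equation with a reflection. That equation has a trigonometric polynomial among its solutions, and reduction of order then leads to a scalar equation which is \emph{the same in all channels}. The two equations are studied in the next section. The eigenfunctions are constructed in Section~3 and shown to be the only ones in Section~4. Section~5 treats scattering, and Section~6 returns to optimization, nodal lines and $\delta'$ stars.

\section{Preliminaries: two difference equations}

Throughout the paper $N\ge3$ and
$$
\omega=\frac{2\pi}{N},\qquad q=\ee^{i\omega},\qquad a_\ell=\big(\ell-\tfrac12\big)\omega\quad(\ell\in\Z),
$$
so that $a_{1-\ell}=-a_\ell$. The channels are labelled by the integers $k\in(-\frac N2,\frac N2]$, and we put $z=q^k$. We use the strips
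$$
\Sigma=\{\varphi\in\C:|\re\varphi|<\tfrac\pi2\},\qquad \Sigma_0=\{\varphi\in\C:|\re\varphi|\le\tfrac\omega2\}\subset\Sigma .
$$
The first equation contains a parameter $\sigma$ and reads
\begin{equation}\label{main}
P(\varphi+\omega)=z\big[P(\varphi)+\sigma(DP)(\varphi)\big],\qquad (DP)(\varphi):=\frac{P(\varphi)-P(-\varphi)}{\sin\varphi}.
\end{equation}
The function $DP$ is even. Hence \eqref{main}, taken at $\varphi$ and at $-\varphi$, gives
\begin{equation}\label{inv}
z\sin\varphi\,P(\varphi)=(\sin\varphi-\sigma)P(\omega+\varphi)+\sigma P(\omega-\varphi).
\end{equation}
The triangularity argument below is the one by which nonsymmetric Macdonald polynomials are constructed \cite{Ch95}.

\begin{proposition}\label{prop:poly}
{\rm(i)} For each $\sigma\in\C$, equation \eqref{main} has a unique solution of the form
$$
Q_k(\varphi)=\ee^{ik\varphi}+\sum_{|m|<|k|}\gamma_m\ee^{im\varphi}.
$$
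We have $Q_0=1$. For $k\neq0$ the function $Q_k$ has at most $2|k|-1$ zeros modulo $2\pi$, counted with multiplicity.

{\rm(ii)} Let $1\le n\le|k|$ and $\sigma=\sin a_n$. If $P$ satisfies \eqref{inv} at the points $a_{2-n},\dots,a_n$, then $P(a_n)=0$.

{\rm(iii)} If $\sigma=\sin\psi$ with $\psi\in\C$, then
\begin{equation}\label{eval}
Q_k(\psi)=\prod_{j=1}^{|k|}\frac{\sin(a_j-\psi)}{\sin a_j}.
\end{equation}
\end{proposition}

\begin{proof}
(i) The function $D\ee^{im\varphi}=2i\sin m\varphi/\sin\varphi$ contains only frequencies $m'$ with $|m'|<|m|$ and $m-m'$ odd. For $|m|<|k|$ equation \eqref{main} says that $(q^m-z)\gamma_m$ is $z\sigma$ times the $m$th coefficient of $DQ_k$. Since $q^m\ne z$, this determines the $\gamma_m$ in the order of decreasing $|m|$. The bound on the zeros holds because the frequencies of $Q_k$ are among $2|k|$ consecutive integers.

(ii) The $2n-1$ points in question lie in $(-\pi,\pi)\setminus\{0\}$. For $x_\ell=P(a_\ell)$ relation \eqref{inv} reads
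$$
zx_\ell=\Big(1-\frac{\sigma}{\sin a_\ell}\Big)x_{\ell+1}+\frac{\sigma}{\sin a_\ell}\,x_{2-\ell},\qquad 2-n\le\ell\le n.
$$
The coefficient of $x_{n+1}$ vanishes, so this is an eigenvalue equation for a matrix of size $2n-1$ independent of $k$. Each $Q_m$ with $|m|<n$ has fewer than $2n-1$ zeros and thus provides an eigenvector with the eigenvalue $q^m$. These $2n-1$ eigenvalues are distinct, and $z$ is not among them. Hence $x=0$.

(iii) The recursion in (i) shows that $\gamma_m$ is a polynomial in $\sigma$ of degree at most $|k|-|m|$, having the parity of $k-m$. Consequently the left-hand side of \eqref{eval} is $\ee^{-i|k|\psi}$ times a polynomial in $\ee^{2i\psi}$ of degree at most $|k|$. By (ii) it vanishes at $a_1,\dots,a_{|k|}$, which are distinct modulo $\pi$, and it equals one at $\psi=0$.
\end{proof}

The second equation is of Malyuzhinets type and does not contain $k$:
\begin{equation}\label{scalar}
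\big(\sin(\varphi+\omega)-\sigma\big)\,w(\varphi+\omega)=(\sin\varphi+\sigma)\,w(\varphi).
\end{equation}
A solution holomorphic in $\Sigma$ extends by means of \eqref{scalar} to a meromorphic function in $\C$.

\begin{proposition}\label{prop:scalar}
Let $\sigma>0$, and let $w\not\equiv0$ be an even holomorphic solution of \eqref{scalar} in $\Sigma$ which is $\OO(\ee^{\gamma|\im\varphi|})$ in $\Sigma_0$ for some $\gamma<N-1$. Then $w$ is a constant multiple of a function $w_\sigma$ that depends on $N$ and $\sigma$ only and is real on the real axis. Moreover,
\begin{enumerate}
\item[(i)] if $\sigma<1$, then $\sigma=\sin a_n$ for some $a_n\in(0,\frac\pi2)$, and $w(a_n)\ne0$;
\item[(ii)] if $\sigma=1$, then $w$ has a pole at $\frac\pi2$, which is double unless $N\equiv2\pmod4$;
\item[(iii)] if $\sigma=\cosh\eta$ with $\eta>0$, then $w$ has simple poles at $\frac\pi2\pm i\eta$.
\end{enumerate}
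\end{proposition}

\begin{proof}
Recall that an entire $\omega$-periodic function which is $\OO(\ee^{\gamma'|\im\varphi|})$ with $\gamma'<N$ is constant. If $\sigma=\sin\frac\omega2$, then
$$
\frac{\sin\varphi+\sigma}{\cos\varphi+\cos\frac\omega2}=\tan\frac{2\varphi+\omega}{4}=\frac{\sin(\varphi+\omega)-\sigma}{\cos(\varphi+\omega)+\cos\frac\omega2}.
$$
In this case $(\cos\varphi+\cos\frac\omega2)\,w$ is $\omega$-periodic, hence constant, and the claims hold with $n=1$.

Suppose now that $\sigma\neq\sin\frac\omega2$. Equation \eqref{scalar} at $\varphi=-\frac\omega2$ gives $w(\pm\frac\omega2)=0$. Thus $v=w/\cos\frac{N\varphi}{2}$ is holomorphic on $\Sigma_0$, and for $y\in\R$ it satisfies
\begin{equation}\label{RH}
d(y)\,v(\tfrac\omega2+iy)=\overline{d(y)}\,v(-\tfrac\omega2+iy),\qquad d(y):=\sin(\tfrac\omega2+iy)-\sigma .
\end{equation}
We construct a solution of \eqref{RH} without zeros. Let $\vartheta(y)$ be the continuous argument of $d(y)/d(0)$ with $\vartheta(0)=0$. It is odd. Since $\im d(y)>0$ for $y>0$ and $\arg d(y)\to\frac12(\pi-\omega)$ as $y\to+\infty$, the limit of $\vartheta$ is $\frac12\mu\omega$, where
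$$
\mu=\tfrac N2-1\quad\text{if }\sigma<\sin\tfrac\omega2,\qquad \mu=-\tfrac N2-1\quad\text{if }\sigma>\sin\tfrac\omega2 .
$$
Therefore $h(y)=-\vartheta(y)-\mu\arg\cos(\frac\omega2+iy)$ is an odd Schwartz function, and $h(y)=\int_0^\infty\hat h(t)\sin ty\,\D t$ with an odd Schwartz function $\hat h$. Put
$$
v_0(\varphi)=(\cos\varphi)^\mu\exp\int_0^\infty\hat h(t)\,\frac{\cosh t\varphi}{\sinh\frac{t\omega}{2}}\,\D t .
$$
The integral is bounded and continuous on $\Sigma_0$ and holomorphic inside. So $v_0$ is even, real on the real axis, and $|v_0|$ is comparable to $\ee^{\mu|\im\varphi|}$. Its argument at $\frac\omega2+iy$ is $-\vartheta(y)$. The left-hand side of \eqref{RH} is thus real for $v_0$, and the right-hand side is its complex conjugate, so $v_0$ solves \eqref{RH}.

By Morera's theorem $v/v_0$ extends to an entire $\omega$-periodic function, with the growth exponent $\gamma-\frac N2-\mu$. For $\sigma<\sin\frac\omega2$ this exponent is negative, which would force $w\equiv0$. Hence $\sigma>\sin\frac\omega2$, the exponent is $\gamma+1<N$, and $w$ is a constant multiple of $w_\sigma=v_0\cos\frac{N\varphi}2$.

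In particular, the only zeros of $w$ in $\Sigma_0$ are the simple ones at $\pm\frac\omega2$. Put $\psi_0=\arcsin\min(\sigma,1)>\frac\omega2$. For $-\frac\omega2\le\re\varphi<\psi_0$ neither of the functions $\sin\varphi\pm\sigma$ vanishes. By \eqref{scalar}, the zeros of $w$ in this strip are then exactly the points $a_\ell$ that it contains, and they are simple. Now consider
$$
w(\varphi)=w(\varphi-\omega)\,\frac{\sin(\varphi-\omega)+\sigma}{\sin\varphi-\sigma}
$$
near the zeros of the denominator on the line $\re\varphi=\psi_0$. If $\sigma<1$, there is a simple zero at $\psi_0\in\Sigma$. It has to be cancelled by a zero of $w$ at $\psi_0-\omega$, which gives (i). If $\sigma=1$, there is a double zero at $\frac\pi2$, and $w(\frac\pi2-\omega)$ vanishes if and only if $\frac\pi2$ is one of the $a_\ell$, that is, $N\equiv2\pmod 4$. If $\sigma>1$, the zeros are simple and non-real, so they are not cancelled.
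\end{proof}

\section{Bound states of a leaky $\delta$ star}

Let $\Gamma\subset\R^2$ be a union of $N$ halflines issuing from the origin, with the angles $\omega_1,\dots,\omega_N$ between neighbors. For $\alpha>0$ let $H^\delta_{\alpha,\Gamma}$ be the self-adjoint operator associated with the form
$$
\int_{\R^2}|\nabla u|^2\,\D x-\alpha\int_\Gamma|u|^2\,\D s,\qquad u\in H^1(\R^2).
$$
Its essential spectrum is $[-\frac14\alpha^2,\infty)$, see \cite{EN03,KP18}. An eigenfunction with the eigenvalue $-\kappa^2$ solves $\Delta u=\kappa^2u$ away from $\Gamma$ and is continuous, and its normal derivative has the jump $-\alpha u$ across each edge.

By $\tilde\Gamma$ we denote the equiangular star, with the edges $\theta=j\omega$ in polar coordinates $(r,\theta)$. The operator $H^\delta_{\alpha,\tilde\Gamma}$ is reduced by the channels
\begin{equation}\label{floq}
u(r,\theta+\omega)=z\,u(r,\theta),\qquad z=q^k .
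\end{equation}
The parameter of the previous section will always be $\sigma=\alpha/(2\kappa)$. The condition $n\le M$ in \eqref{En} means $a_n<\frac\pi2$, and $E_n=-\kappa_n^2$ corresponds to $\sigma=\sin a_n$. For this $\sigma$ we define Ursell's coefficients
$$
b_\ell=\prod_{j=1}^{|\ell|}\frac{\sin a_j-\sin a_n}{\sin a_j+\sin a_n},\qquad|\ell|<n,
$$
which are nonzero, and we put $b_\ell=0$ for $|\ell|\ge n$. For $|k|<n$ let $u_{n,k}$ be the function obeying \eqref{floq} and given for $0\le\theta\le\omega$ by
\begin{equation}\label{ef}
u_{n,k}(r,\theta)=\sum_{|\ell|<n}b_\ell\,Q_k(a_{\ell+1})\,\ee^{-\kappa_nr\cos(\theta-a_{\ell+1})}.
\end{equation}

\begin{theorem}\label{thm:main}
For any $N\ge3$ and $\alpha>0$, the negative eigenvalues of $H^\delta_{\alpha,\tilde\Gamma}$ are exactly the numbers \eqref{En}. The eigenvalue $E_n$ has multiplicity $2n-1$, and the functions $u_{n,k}$, $|k|<n$, form a basis of its eigenspace.
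\end{theorem}

Note that the theorem also excludes eigenvalues embedded in $[-\frac14\alpha^2,0)$. We begin with its easier half.

\begin{proposition}\label{prop:exist}
For $n\le M$ and $|k|<n$, the function $u_{n,k}$ is an eigenfunction with the eigenvalue $E_n$.
\end{proposition}

\begin{proof}
Write $\kappa=\kappa_n$ and $c_\ell=b_\ell Q_k(a_{\ell+1})$. These coefficients do not all vanish, since $Q_k$ has fewer than $2n-1$ zeros. Each term of \eqref{ef} solves $\Delta u=\kappa^2u$, and it decays exponentially in the sector because $|\theta-a_{\ell+1}|\le a_n<\frac\pi2$. It remains to check the matching conditions at $\theta=\omega$.

In the next sector the wave $\ee^{-\kappa r\cos(\theta-a_{\ell+1})}$ has the coefficient $zc_{\ell-1}$. On the edge its value is $\ee^{-\kappa r\cos a_\ell}$ and its normal derivative is $-\kappa\sin a_\ell\,\ee^{-\kappa r\cos a_\ell}$. The waves $\ell$ and $1-\ell$ thus have equal traces and opposite normal derivatives. With $d_\ell=zc_{\ell-1}-c_\ell$, the conditions to be verified are
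$$
d_\ell+d_{1-\ell}=0,\qquad\kappa\sin a_\ell\,(d_\ell-d_{1-\ell})=\alpha(c_\ell+c_{1-\ell}).
$$
Both follow from
\begin{equation}\label{match}
d_\ell\sin a_\ell=\sigma(c_\ell+c_{1-\ell}),\qquad1-n\le\ell\le n .
\end{equation}
For these $\ell$ we have $(\sin a_\ell+\sigma)b_\ell=(\sin a_\ell-\sigma)b_{\ell-1}$ and $b_{1-\ell}=b_{\ell-1}$. The difference of the two sides of \eqref{match} is therefore
$$
b_{\ell-1}\big[z\sin a_\ell\,Q_k(a_\ell)-(\sin a_\ell-\sigma)Q_k(\omega+a_\ell)-\sigma Q_k(\omega-a_\ell)\big],
$$
which vanishes by \eqref{inv}.
\end{proof}

\begin{example}
For $3\le N\le6$ the only bound state is $u_{1,0}=\ee^{-\kappa_1r\cos(\theta-\omega/2)}$. For $7\le N\le10$ there are four, and the three excited ones have the same energy. If $N\to\infty$ with $Z=\frac{\alpha N}{2\pi}$ fixed, then $E_n\to-Z^2(2n-1)^{-2}$. These are the eigenvalues of the planar Coulomb operator $-\Delta-Z/r$, and their multiplicities are $2n-1$ as well.
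\end{example}

\section{Birman-Schwinger approach: there are no other bound states}

Let $\kappa>0$, and let $u$ be an eigenfunction with the eigenvalue $-\kappa^2$ in the channel \eqref{floq}. Then $(-\Delta+\kappa^2)u=\alpha u\delta_{\tilde\Gamma}$ in the sense of distributions, cf.~\cite{BEKS}. Identifying $\R^2$ with $\C$ and writing $f(r)=u(r,0)$, we get
\begin{equation}\label{layer}
u(x)=\frac{\alpha}{2\pi}\sum_{j=0}^{N-1}z^j\int_0^\infty K_0\big(\kappa|x-sq^j|\big)f(s)\,\D s,
\end{equation}
where $K_0$ is the Macdonald function. In particular,
\begin{equation}\label{BS}
f(r)=\frac{\alpha}{2\pi}\sum_{j=0}^{N-1}z^j\int_0^\infty K_0\big(\kappa|r-sq^j|\big)f(s)\,\D s .
\end{equation}
We have $f\in L^2(\R_+)$, and since $|r-sq^j|\ge|r-s|$ and $K_0\in L^2(\R_+)$, equation \eqref{BS} shows that $f$ is bounded.

With scattering in mind, we consider \emph{any bounded} solution $f$ of \eqref{BS} and define $u$ by \eqref{layer}. The following are standard properties of a single-layer potential. The function $u$ is bounded. Its gradient is bounded away from $\tilde\Gamma$ and is $\OO(|\log\operatorname{dist}(x,\tilde\Gamma)|)$ near it. The function $f$ is H\"older continuous, and the derivative $\pd_nu=r^{-1}\pd_\theta u$ has the one-sided limits
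$$
\pd_nu(r,0\pm)=g(r)\mp\tfrac\alpha2f(r),
$$
where $g$ is the contribution of the terms with $j\ne0$. For those terms $|r-sq^j|\ge(r+s)\sin\frac\omega2$, and therefore $|g(r)|\le C(1+|\log r|)\ee^{-\varepsilon r}$ with some $\varepsilon>0$.

For $\varphi\in\Sigma$ we introduce the even holomorphic functions
$$
F(\varphi)=\int_0^\infty\ee^{-\kappa r\cos\varphi}f(r)\,\D r,\qquad G(\varphi)=\int_0^\infty\ee^{-\kappa r\cos\varphi}g(r)\,\D r,
$$
and the combination
$$
P(\varphi)=G(\varphi)+\big(\kappa\sin\varphi-\tfrac\alpha2\big)F(\varphi).
$$
Note that $DP=2\kappa F$. On $\Sigma_0$ we have $\re\cos\varphi\ge\cos\frac\omega2\cosh\im\varphi$, so $P$ is bounded there. Finally, let $w$ be the Casoratian of $P$ and $Q_k$,
\begin{equation}\label{w}
w(\varphi)=\frac{P(\varphi)Q_k(-\varphi)-P(-\varphi)Q_k(\varphi)}{\sin\varphi}=2\kappa F(\varphi)Q_k(\varphi)-P(\varphi)(DQ_k)(\varphi).
\end{equation}

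\begin{proposition}\label{prop:key}
Let $f\not\equiv0$ be a bounded solution of \eqref{BS}. Then $P$ extends holomorphically to the strip $-\frac\pi2<\re\varphi<\frac\pi2+\omega$ and satisfies \eqref{main} for $\varphi\in\Sigma$. The function $w$ satisfies the assumptions of Proposition~\ref{prop:scalar}; in particular, $w\not\equiv0$.
\end{proposition}

\begin{proof}
\emph{The equation for $P$.} We test $u$ against plane waves, as in the `global relation' of \cite{Fo01}. For $\omega-\frac\pi2<\re\varphi<\frac\pi2$ the function $e=\ee^{-\kappa r\cos(\theta-\varphi)}$ solves $\Delta e=\kappa^2e$ and decays exponentially in the sector $0\le\theta\le\omega$. By Green's formula, $\int_0^\infty(e\,\pd_nu-u\,\pd_ne)\,\D r$ has the same value on the two sides of the sector; the bounds on $\nabla u$ remove the contributions of small and large arcs. Since $\pd_ne=\kappa\sin(\theta-\varphi)\,e$, the value at $\theta=0+$ is $P(\varphi)$. By \eqref{floq}, the value at $\theta=\omega-$ is $z(P+\alpha F)(\varphi-\omega)$. As $\alpha F=\sigma DP$, this is \eqref{main} for $-\frac\pi2<\re\varphi<\frac\pi2-\omega$. The right-hand side of \eqref{main} is holomorphic in $\Sigma$, which provides the extension.

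\emph{The equation for $w$.} The function $w$ is even and holomorphic in $\Sigma$, and it is $\OO(\ee^{(|k|-1)|\im\varphi|})$ in $\Sigma_0$, where $|k|-1<N-1$. For $\varphi,\varphi+\omega\in\Sigma$ put
$$
X(\varphi)=P(\varphi+\omega)Q_k(-\varphi)-P(-\varphi)Q_k(\varphi+\omega).
$$
Inserting \eqref{main} for both $P$ and $Q_k$, we find $X(\varphi)=z(\sin\varphi+\sigma)w(\varphi)$. On the other hand, the definition gives $X(-\varphi-\omega)=-X(\varphi)$. Together these two relations are \eqref{scalar}.

\emph{Non-vanishing of $w$.} Suppose that $w\equiv0$. Then the meromorphic function $\rho=P/Q_k$ is even in $\Sigma$. Since $D$ commutes with multiplication by even functions, \eqref{main} gives $\rho(\varphi+\omega)=\rho(\varphi)$. So $\rho$ extends to an even $\omega$-periodic meromorphic function in $\C$.

If $\rho$ has a pole at $\varphi_0$, it has poles at all points of the two lattices $\pm\varphi_0+\omega\Z$. If these lattices coincide, $\rho$ is even about each of their points, and the poles are at least double. The strip in which $P=\rho Q_k$ is holomorphic has width $\pi+\omega<2\pi$ and contains at least $\frac N2$ points of each lattice. In both cases $Q_k$ would have at least $N$ zeros modulo $2\pi$, counted with multiplicity, contrary to Proposition~\ref{prop:poly}(i).

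Thus $\rho$ is entire. At one end of $\Sigma_0$ the modulus of $Q_k$ is comparable to $\ee^{|k||\im\varphi|}$, while $P$ is bounded. Being even and periodic, $\rho$ is therefore bounded, hence constant, and the constant is zero unless $k=0$. In either case $2\kappa F=DP=0$. This gives $f\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be an eigenfunction in the channel $k$ with the eigenvalue $-\kappa^2<0$. Its trace $f$ is nonzero and square integrable, so that $|F(\varphi)|\le\|f\|(2\kappa\re\cos\varphi)^{-1/2}$ in $\Sigma$. By \eqref{w} and the holomorphy of $P$, the function $w$ then has no pole on the line $\re\varphi=\frac\pi2$. Propositions~\ref{prop:key} and~\ref{prop:scalar} exclude $\sigma\ge1$ and show that $\sigma=\sin a_n$ with $n\le M$. Hence $-\kappa^2=E_n$, and moreover $w(a_n)\ne0$.

If $|k|\ge n$, both $P$ and $Q_k$ would vanish at $a_n$ by Proposition~\ref{prop:poly}(ii), and \eqref{w} would give $w(a_n)=0$. Thus $|k|<n$. The linear map $u\mapsto w$ is injective and its values are multiples of $w_\sigma$, so each channel contributes at most one eigenfunction. In view of Proposition~\ref{prop:exist} the proof is complete.
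\end{proof}

\begin{remark}
The argument also classifies threshold resonances, meaning nonzero bounded solutions of \eqref{BS} with $\kappa=\frac\alpha2$. For bounded $f$ we have $F=\OO(1/\re\cos\varphi)$, which is incompatible with a double pole of $w$ at $\frac\pi2$. Hence there is no resonance unless $N\equiv2\pmod4$. If $N=4n-2$, then $a_n=\frac\pi2$ and \eqref{ef} gives $2n-1$ of them.
\end{remark}

\section{Scattering at the junction}

At an energy $-\kappa^2=p^2-\frac14\alpha^2$ with $0<p<\frac\alpha2$, the particle can propagate only along the edges. A scattering solution in the channel $k$ is a solution of \eqref{BS} of the form
\begin{equation}\label{asym}
f(r)=A\ee^{-ipr}+B\ee^{ipr}+f_0(r),\qquad\ee^{\varepsilon r}f_0\in L^2(\R_+)\ \text{ for some }\varepsilon>0 .
\end{equation}

\begin{theorem}\label{thm:scat}
In each channel there is a nonzero scattering solution, unique up to a factor. It has $A\ne0$, and $S_k=B/A$ is given by
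\begin{equation}\label{Sk}
S_k=S_0\prod_{j=1}^{|k|}\frac{\alpha\cos a_j+2ip\sin a_j}{\alpha\cos a_j-2ip\sin a_j},\qquad|S_0|=1 .
\end{equation}
\end{theorem}

\begin{proof}
Existence follows by a standard Wiener--Hopf argument. Consider \eqref{BS} in $\ee^{\varepsilon r}L^2(\R_+)$ with a small $\varepsilon>0$. The terms with $j\ne0$ are Hilbert--Schmidt. The rest is a Wiener--Hopf operator with the even symbol $1-\frac\alpha2(\xi^2+\kappa^2)^{-1/2}$, whose only zeros near the real axis are the simple ones at $\pm p$. By Krein's theorem \cite{Kr62}, the index in this space equals one, so there is a nonzero solution $f$. Extend $f$ by zero to $\R$. The convolution operator with the above symbol maps it to a function in $\ee^{-\varepsilon|r|}L^2(\R)$. Dividing by the symbol and shifting the contour across $\pm p$, we obtain \eqref{asym}.

Any solution of the form \eqref{asym} is bounded, again by \eqref{BS}. Write $\sigma=\cosh\eta$ with $\eta>0$, so that $p=\kappa\sinh\eta$ and $\tanh\eta=2p/\alpha$. For $\psi_\pm=\frac\pi2\pm i\eta$ we have $\sin\psi_\pm=\sigma$ and $\kappa\cos\psi_\pm=\mp ip$. Near these points,
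$$
F(\varphi)=\frac{A}{\kappa\cos\varphi+ip}+\frac{B}{\kappa\cos\varphi-ip}+\text{a holomorphic function}.
$$
By Propositions~\ref{prop:key} and~\ref{prop:scalar}, $w=c\,w_\sigma$ with $c\ne0$, and the solution is unique up to a factor. The limit $R$ of $(\kappa\cos\varphi+ip)w_\sigma(\varphi)$ at $\psi_+$ is nonzero and independent of $k$. Since $w_\sigma$ is real on the real axis, the limit of $(\kappa\cos\varphi-ip)w_\sigma(\varphi)$ at $\psi_-$ is $\bar R$. The function $P$ is holomorphic at $\psi_\pm$, so \eqref{w} yields
$$
2\kappa A\,Q_k(\psi_+)=cR,\qquad2\kappa B\,Q_k(\psi_-)=c\bar R .
$$
Thus $A\neq0$, $S_0=\bar R/R$ and $S_k=S_0\,Q_k(\psi_+)/Q_k(\psi_-)$. By \eqref{eval} the last quotient is the product of the numbers $\cos(a_j-i\eta)/\cos(a_j+i\eta)$, which gives \eqref{Sk}.
\end{proof}

The amplitude for a wave to leave along the $l$th edge, counted from the one by which it arrived, is $\frac1N\sum_kS_kq^{kl}$. The phase $S_0$, which is the reflection coefficient of the Robin wedge \cite{Ma58}, drops out of its modulus. All the reflection and transmission probabilities are therefore explicit rational functions of $p/\alpha$.

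\begin{example}
For the Y-junction, $N=3$, the probability of passing into either of the other two edges is
$$
\tfrac19|S_0-S_1|^2=\frac{16p^2}{3\alpha^2+36p^2}.
$$
For $N=6$ the quotients $S_k/S_0$ with $|k|=0,1,2,3$ have the form $1,t,-t,-1$. The reflection amplitude then vanishes, in agreement with \cite{McG64}.
\end{example}

\section{Optimization, nodal lines and $\delta'$ stars}

Let $\lambda^\delta_1(\Gamma)\le\lambda^\delta_2(\Gamma)\le\cdots$ be the min-max values of $H^\delta_{\alpha,\Gamma}$. We combine Theorem~\ref{thm:main} with Dubinin's dissymmetrization \cite{Du85}, whose short construction we recall in the proof. The inequality for $n=1$ is the one of \cite{EL18}, with uniqueness added in \cite{Ex26}.

\begin{theorem}\label{thm:opt}
Any star $\Gamma$ with $N$ edges satisfies $\lambda^\delta_n(\Gamma)\le E_n$ for $n\le M$, and the inequality is strict unless $\Gamma$ is equiangular. In particular, for $N\ge7$ the second eigenvalue is uniquely maximized by $\tilde\Gamma$, up to rotations. Every star with $N$ edges has at least two bound states if and only if $N\ge7$.
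\end{theorem}

\begin{proof}
We construct a continuous piecewise linear function $T$ on the circle, with slopes $\pm1$ and values in $[0,\frac\omega2]$, which vanishes exactly in the directions of the edges of $\Gamma$ and takes almost every value $2N$ times. In a gap with $\omega_j\le\omega$, let $T$ be the distance to the nearer endpoint. This leaves the heights in $(\frac{\omega_j}2,\frac\omega2)$ unused. Since $\sum_j\omega_j=N\omega$, the unused intervals can be cut into finitely many pieces and distributed among the gaps with $\omega_j>\omega$ so that each of them receives the total length $\frac12(\omega_j-\omega)$. In such a gap start from a tent of height $\frac\omega2$. For each piece $(t',t'')$ it received, insert an excursion up to $t''$ and back, at a point where the tent has height $t'$. The result has the required width $\omega_j$.

The functions $u_{m,0}$ are invariant under the dihedral group, because $b_{-\ell}=b_\ell$. For $u$ in the span of $u_{1,0},\dots,u_{n,0}$ put $\hat u(r,\theta)=u(r,T(\theta))$. This linear map preserves the $L^2$ norm, the Dirichlet integral and the traces on the edges. The min-max principle gives $\lambda_n^\delta(\Gamma)\le E_n$.

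Suppose that equality holds. Some $\hat u\ne0$ is orthogonal to the first $n-1$ eigenfunctions of $H^\delta_{\alpha,\Gamma}$. Its Rayleigh quotient equals $E_n$, so it is an eigenfunction and a multiple of $\hat u_{n,0}$. Consider the sector $0<\theta<\omega_j$ of $\Gamma$. Near one side $\hat u_{n,0}$ is the sum \eqref{ef}, and near the other it is the same sum with $\theta$ replaced by $\omega_j-\theta$. By analyticity the two sums coincide. The set of directions $a_{2-n},\dots,a_n$, which spans an arc shorter than $\pi$ centered at $\frac\omega2$, is thus invariant under $\theta\mapsto\omega_j-\theta$. This forces $\omega_j=\omega$.

The last two claims follow from Theorem~\ref{thm:main}: we have $\lambda_2^\delta(\tilde\Gamma)=E_2$ for $N\ge7$, whereas $\tilde\Gamma$ has a single bound state for $N\le6$.
\end{proof}

\begin{corollary}\label{cor:nodal}
The operator $H^\delta_{\alpha,\tilde\Gamma}$ has a bound state with a closed nodal line if and only if $N\ge7$.
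\end{corollary}

\begin{proof}
For $N\le6$ the only bound state is positive. For $N\ge7$ put $\theta'=\theta-\frac\omega2$, so that $|\theta'|\le\frac\omega2$ in the basic sector. Then
$$
\ee^{\kappa_2r\cos\theta'}u_{2,0}=1+b_1\sum_\pm\ee^{\kappa_2r(\cos\theta'-\cos(\theta'\pm\omega))},\qquad b_1=-\frac{\tan\frac\omega2}{\tan\omega}<0 .
$$
The two exponents are nonnegative and not both zero. The right-hand side therefore decreases strictly in $r$, from $1+2b_1=\tan^2\frac\omega2>0$ to $-\infty$. Hence the nodal set of $u_{2,0}$ is a closed curve meeting each ray from the origin once.
\end{proof}

Finally, let $H_{\beta,\Gamma}$, $\beta>0$, be the $\delta'$ operator of \cite{PV22,Ex26}. It is associated with the form $\int|\nabla u|^2\D x-\beta^{-1}\int_\Gamma|[u]|^2\D s$ on $H^1(\R^2\setminus\Gamma)$, where $[u]$ is the jump of $u$, and its essential spectrum starts at $-4\beta^{-2}$. We denote its min-max values by $\lambda_n(\beta,\Gamma)$.

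\begin{corollary}
Let $N\ge4$ be even. Then
$$
\lambda_n(\beta,\Gamma)\le-\frac{4}{\beta^2\sin^2\frac{(2n-1)\pi}N},\qquad n\le M,
$$
and for $n=1$ the right-hand side is the maximal ground state energy, attained by $\tilde\Gamma$. The operator $H_{\beta,\tilde\Gamma}$ has at least $M^2$ bound states, and for $N\ge8$ one of them has a closed nodal line.
\end{corollary}

\begin{proof}
Put $\alpha=4/\beta$. As in \cite{BEL14}, multiplying $u\in H^1(\R^2)$ by $(-1)^j$ in the $j$th sector turns the $\delta$ form into the $\delta'$ form. Hence $\lambda_n(\beta,\Gamma)\le\lambda_n^\delta(\Gamma)$ for all $n$, and Theorems~\ref{thm:main} and~\ref{thm:opt} give the inequality and the count. The functions $u_{n,0}$ are even across the edges, so their images satisfy the $\delta'$ conditions and are eigenfunctions of $H_{\beta,\tilde\Gamma}$. The image of $u_{1,0}$ is the ground state by \cite[Sec.~3]{Ex26}, and the image of $u_{2,0}$ vanishes on the curve from Corollary~\ref{cor:nodal}.
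\end{proof}

\section{Concluding remarks}

The $\delta'$ star is not solved here beyond the channel in which the sign alternates. For it, the term $\sigma DP$ in \eqref{main} is replaced by a multiple of $\sin\varphi\,(P(\varphi)+P(-\varphi))$. This raises the degree of a trigonometric polynomial, so Proposition~\ref{prop:poly} has no counterpart. In particular, we do not obtain the ground state energy of the $\delta'$ star for odd $N$, and we do not decide whether fewer than eight edges can give it a closed nodal line. For the $\delta$ star our analysis is limited to negative energies.

Theorem~\ref{thm:opt} is sharp for $n=1,2$ only, because the $n$th level of $\tilde\Gamma$ begins with the eigenvalue of index $(n-1)^2+1$. We conjecture that the equiangular star maximizes the first eigenvalue of every level, that is, $\lambda^\delta_{(n-1)^2+1}(\Gamma)\le E_n$ for all $n\le M$. It would also be interesting to find the conserved quantity which plays the role of the Runge--Lenz vector. The levels of dimension $2n-1$, on which the rotation has the eigenvalues $q^{1-n},\dots,q^{n-1}$, point to the quantum group $U_q(\mathfrak{sl}_2)$.

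\end{document}
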